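# Chreos: Higher-Order Separation Logic with Debts for Exact Expected Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adequacy theorem of Tachis turns a Hoare triple into an upper bound on the expected cost of a higher-order probabilistic program with mutable state. We strengthen it to an exact, two-sided characterization. Our logic, Chreos, adds *debts*, a resource that certifies lower bounds. Debts are averaged over random choices as credits are, but they are secured by collateral and bear interest. For every cost model, the expected cost of a safe program lies in an interval $[d,x]$ if and only if a single triple saying so is derivable. Equality at the endpoints is allowed, and no termination or moment assumption is needed. The argument also gives an exactly complete lower-bound rule for countable Markov chains with finite expected cost.

## 1 Introduction

An upper bound on expected cost shows that a randomized program is cheap enough. To show that an analysis is tight, or that one implementation is cheaper than another, we also need lower bounds.

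Haselwarter et al. [1] introduced Tachis, an Iris-based separation logic in which credits pay for execution steps. Its main theorem states that a triple $\{\mathsf{credit}(x)\}\,e\,\{\varphi\}$ implies partial correctness and $\mathrm{EC}(e,\sigma)\le x$, where $\mathrm{EC}$ is expected cost. They leave lower bounds open, since the dual induction principle is unsound. The problem already arises for

$$\mathsf{rec}\ \mathit{coinToss}\ \_=\mathsf{if}\ \mathsf{flip}\ \mathsf{then}\ ()\ \mathsf{else}\ \mathit{coinToss}\ ().$$

This program makes two calls on average. Yet reversing the inequalities in the rules of Tachis lets one "prove" any lower bound for it.

Exact lower bounds are difficult even for first-order programs. Existing complete methods ask for uniform integrability of an infinite process [3], or for an infinite family of certificates approaching the bound [5, 6]. The recent rule of Kura, Unno and Tsukada [4] often gives the exact value with one local certificate. However, its authors point out that it is incomplete in this sense, with counterexamples among programs that terminate almost surely in infinite expected time.

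We present Chreos, a logic in which

$$d\le \mathrm{EC}(e,\emptyset)\le x\quad\Longleftrightarrow\quad \vdash\{\mathsf{credit}(x)*\mathsf{debt}_1(d,y)\}\ e\ \{\mathsf{debt}_1(0,0)\}\ \text{ for some } y \text{ and } h.$$

Here $e$ is a safe program, $y$ is a finite amount of collateral covering the debt, and $h$ is an interest rate. The main idea is to let the rate fall as the ratio of collateral to debt grows. Every positive rate is sound, and a rate that falls quickly enough is complete. Completeness assumes that programs cannot inspect addresses, which the allocation rule hides.

**Contributions.**

- A two-sided adequacy theorem (Theorem 4.1), which contains that of Tachis and answers its question about lower bounds. The frame rule, the bind rule and Löb induction remain available.
- An exact completeness theorem (Theorem 4.2), covering divergent programs and infinite expected costs.
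- A local rule for countable Markov chains with finite expected cost that accepts every valid subinvariant (Corollary 6.6). This removes the incompleteness mentioned above.
- A proof that sound, effectively given sampling rules without collateral cannot attain the expected cost of an almost surely terminating program unless its cost is constant (Theorem 6.7).

The proofs have not been mechanized.

**Outline.** Section 2 introduces debts through examples, and Section 3 fixes the semantics. Section 4 presents the logic and its main theorems, which Section 5 applies. Section 6 constructs the model and gives the proofs. Section 7 discusses related and future work, and Section 8 concludes.

## 2 Key Ideas

### 2.1 Repeated Coin Toss

Let each function application cost 1. A debt of $d$ is a promise that the rest of the execution costs at least $d$ on average. Incurring cost reduces the debt. A random choice may redistribute it, provided that its mean does not decrease. At the end, nothing may be owed.

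Start $\mathit{coinToss}$ with debt 2. The call reduces this to 1. At the flip, assign 0 to the terminating branch and 2 to the other, where the induction hypothesis applies.

The same argument unfortunately works for any $d>2$, by assigning $2d-2$ to the recursive branch. After $n$ failed tosses the debt is $2+2^n(d-2)$. The excess is never paid, only moved to less likely branches.

To prevent this, we pair the debt with *collateral* $y\ge0$, whose mean may not increase. We fix a positive nonincreasing *rate* $h$, define the *interest* on a positive debt as

$$I(d,y)=d\cdot h(y/d),$$

and require $I(d,y)\le1$ throughout. In the false proof, collateral at most doubles with each toss. So $y/d$ stays bounded while $d$ grows, and the requirement eventually fails. The correct proof goes through with $h=1/2$ and $y=0$.

### 2.2 Branching Recursion

To split a debt, we give each part a *share* $q\in(0,1]$ and require $I(d,y)\le q$. We write this resource as $\mathsf{debt}_q(d,y)$. The final postcondition demands the full share, so no part can be discarded.

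Count ticks in

$$\mathsf{rec}\ \mathit{tree}\ \_=\mathsf{tick}\ 1;\ \mathsf{if}\ \mathsf{rand}\ 2=0\ \mathsf{then}\ (\mathit{tree}\ ();\mathit{tree}\ ())\ \mathsf{else}\ ().$$

Take $h(t)=1/(1+t)$, so that $I(d,y)\le d^2/y$. We prove, for all $q$,

$$\{\mathsf{debt}_q(3,18/q)\}\ \mathit{tree}\ ()\ \{\mathsf{debt}_q(0,0)\}.$$

The tick leaves debt 2. Assign $(6,54/q)$ to the recursive branch, which has probability $1/3$, and $(0,0)$ to the others. In the recursive branch, split the resource into

$$\mathsf{debt}_{q/2}(3,36/q)*\mathsf{debt}_{q/2}(3,18/q).$$

Use the first part for the first call and frame the second. Joining the returned share with the frame gives $\mathsf{debt}_q(3,18/q)$ for the second call.

Credits can follow the same numbers as the debt, so the expected cost is exactly 3. The total debt on the call stack is unbounded, but the proof never mentions it.

### 2.3 Loops That Cost Nothing

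Löb induction proves any postcondition for an infinite loop. If the loop is free, it could therefore discharge any debt. For cost models that permit such loops, we *bill* applications: at each one, the interest is deducted from the collateral. A positive debt then cannot be carried unchanged forever. Billing is unnecessary when almost every infinite execution has infinite cost, as in the two examples above.

## 3 Preliminaries

### 3.1 Language and Operational Semantics

We use the language of [1]. It is a call-by-value calculus with unbounded integers, products, sums, recursive functions and higher-order references. The command $\mathsf{rand}\ N$ samples uniformly from $\{0,\dots,N\}$, and $\mathsf{tick}\ z$ returns $()$.

A configuration $\rho=(e,\sigma)$ consists of an expression and a heap. A reducible configuration has equally likely successors $\rho\cdot0,\dots,\rho\cdot N$. Here $N$ is the argument of the current redex if that redex is $\mathsf{rand}\ N$, and $N=0$ otherwise. For a tuple $X=(X_0,\dots,X_N)$, write $\overline X$ for its mean. Write $PF(\rho)$ for the mean of the values $F(\rho\cdot i)$.

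A configuration is *safe for* $\varphi$ if it cannot reach a stuck configuration and every value it reaches satisfies $\varphi$.

### 3.2 Cost Models and Expected Cost

A *cost model* is a function $\mathit{cost}:\mathit{Expr}\to[0,\infty)$ with $\mathit{cost}(K[e])=\mathit{cost}(e)$ for every evaluation context $K$ and non-value $e$. The models $\mathit{cost}_{\rm all}$, $\mathit{cost}_{\rm app}$ and $\mathit{cost}_{\rm tick}$ charge 1 per step, 1 per application, and $|z|$ per $\mathsf{tick}\ z$, respectively. A *billing model* $\mathit{bill}$ is a cost model with values in $\{0,1\}$. For $\rho=(e,\sigma)$, put $c(\rho)=\mathit{cost}(e)$ and $\beta(\rho)=\mathit{bill}(e)$.

For an execution from a safe configuration, let $T\le\infty$ be its length and $C\le\infty$ its total cost. Let $B_n$ be the number of billed steps among its first $n$ steps. Write $\mathrm{EC}_n$ for the expected cost of the first $n$ steps. By monotone convergence,

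$$\mathrm{EC}=\sup_n\mathrm{EC}_n=\mathbb E[C].$$

This function vanishes on values and satisfies $\mathrm{EC}=c+P\,\mathrm{EC}$ elsewhere.

A configuration is *non-Zeno* if, almost surely, $T<\infty$ or $C=\infty$ or $B_n\to\infty$.

**Lemma 3.1.** *Every safe configuration is non-Zeno if $\mathit{bill}=\mathit{cost}_{\rm app}$. The same holds with $\mathit{bill}=0$ if the cost model is $\mathit{cost}_{\rm all}$ or $\mathit{cost}_{\rm app}$.*

*Proof.* Count the operator nodes of the expression that are not applications and lie outside values. Every step other than an application decreases this count. Hence an infinite execution performs infinitely many applications. ∎

## 4 The Exact Cost Logic

The logic is parameterized by a cost model, a billing model and a rate.

### 4.1 Base Logic of Propositions

A *rate* is a convex nonincreasing function $h:[0,\infty)\to(0,\infty)$. For $d\in\mathbb R$ and $y\in[0,\infty)$, define

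$$I(d,y)=\begin{cases}d\,h(y/d)&\text{if }d>0,\\0&\text{if }d\le0.\end{cases}$$

This function is nondecreasing in $d$, nonincreasing in $y$, and subadditive:

$$I(d_1+d_2,y_1+y_2)\le I(d_1,y_1)+I(d_2,y_2).\tag{1}$$

If both debts are positive, (1) is convexity of $h$ with weights $d_i/(d_1+d_2)$. Otherwise it follows from monotonicity.

Call $(q,d,y)$ *covered* if $q>0$ and $I(d,y)\le q$. We add to the assertions of Tachis an assertion $\mathsf{debt}_q(d,y)$ for each covered triple with $q\le1$. **Every occurrence of this assertion, in a rule or a theorem, carries the side condition that its triple is covered.** Its laws are

$$\begin{aligned}
\mathsf{debt}_{q_1}(d_1,y_1)*\mathsf{debt}_{q_2}(d_2,y_2)&\dashv\vdash\mathsf{debt}_{q_1+q_2}(d_1+d_2,y_1+y_2),\\
\mathsf{debt}_q(d,y)&\vdash\mathsf{debt}_q(d',y')\qquad\text{if }d\le d'\text{ and }y'\le y.
\end{aligned}$$

As in Tachis, credits are nonnegative and split additively. We write $x=\infty$ for the variant of the logic in which credits, and all conditions on them, are omitted.

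### 4.2 Program Logic

Both main theorems concern the triple

$$\{\mathsf{credit}(x)*\mathsf{debt}_1(d,y)\}\ e\ \{v.\ \varphi(v)*\mathsf{debt}_1(0,0)\},\tag{$\star$}$$

where $\varphi$ is a predicate on values.

**Theorem 4.1 (Adequacy).** *If $(\star)$ holds, then for every heap $\sigma$:*

1. *$(e,\sigma)$ is safe for $\varphi$;*
2. *$\mathrm{EC}(e,\sigma)\le x$;*
3. *$d\le\mathrm{EC}(e,\sigma)$, provided $(e,\sigma)$ is non-Zeno.*

By Lemma 3.1, the proviso is automatic for every cost model when applications are billed.

For the converse we assume *opaque addresses*. A location is a block name with an offset, and allocation returns the start of a fresh nonempty block. Programs contain no location literals and can only test block names for equality. The cost model, billing model and $\varphi$ are invariant under renaming blocks.

**Theorem 4.2 (Exact completeness).** *Assume opaque addresses, and fix any cost and billing models. Let $(e,\emptyset)$ be safe for $\varphi$, and let $d\in\mathbb R$ and $x\in[0,\infty]$ satisfy*

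$$d\le\mathrm{EC}(e,\emptyset)\le x.$$

*Then there are a rate $h$ and a finite $y$ such that $(1,d,y)$ is covered and $(\star)$ is derivable from the rules of this section. If $\mathrm{EC}(e,\emptyset)=\infty$, the rate $1/(1+t)$ serves for all $d$ at once.*

The structural rules are those of Tachis: value, consequence, frame and bind, together with the Iris base logic and its Löb induction. A triple $\{A\}\,e\,\{\Phi\}$ abbreviates $\Box(A\mathrel{-\!*}\mathsf{wp}\ e\ \{\Phi\})$.

The computational rules are instances of one scheme. Each redex $r$ has a heap precondition $A$, results $r_i$ and a heap postcondition $A'$:

| $r$ | $A$ | $r_i$ | $A'$ |
|---|---|---|---|
| pure redex, including tick | True | its reduct | True |
| $\mathsf{rand}\ N$ | True | $i$ | True |
| $!\ell$ | $\ell\mapsto v$ | $v$ | $\ell\mapsto v$ |
| $\ell\leftarrow w$ | $\ell\mapsto v$ | $()$ | $\ell\mapsto w$ |
| $\mathsf{allocN}\ n\ v$ | True | the start $\ell$ of a block | $\ell\mapsto^*[v,\dots,v]$ |

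Suppose that tuples $X,D,Y$, indexed by the outcomes of $r$, satisfy

$$\begin{gathered}
\mathit{cost}(r)+\overline X\le x,\qquad d\le\mathit{cost}(r)+\overline D,\\
\mathit{bill}(r)\,\bigl(I(d,y)+1-q\bigr)+\overline Y\le y.
\end{gathered}\tag{2}$$

Then the rule **step** is

$$\begin{aligned}
&A*\mathsf{credit}(x)*\mathsf{debt}_q(d,y)\\
&\quad*\ \triangleright\forall i.\ \bigl(A'*\mathsf{credit}(X_i)*\mathsf{debt}_q(D_i,Y_i)\mathrel{-\!*}\mathsf{wp}\ K[r_i]\ \{\Phi\}\bigr)\ \vdash\ \mathsf{wp}\ K[r]\ \{\Phi\}.
\end{aligned}$$

For allocation, the quantifier also ranges over $\ell$. The term $1-q$ in (2) pays the interest on whatever debt is in the frame. A billed step thus never needs more than one unit of collateral.

If $\mathit{bill}(r)=0$, the rule is also available with the debt assertions and their conditions deleted. So for $\mathit{bill}=0$ every rule of Tachis holds unchanged. Framing $\mathsf{debt}_1(0,0)$ then recovers its adequacy theorem from Theorem 4.1.

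## 5 Case Studies

### 5.1 Coupon Collector

The collector of [1] draws $\mathsf{rand}(n-1)$, at cost 1 per draw, and marks the result in an array until all $n$ entries are marked. Let $H_j$ be the $j$th harmonic number.

With $j$ entries unmarked, hold $\mathsf{credit}(nH_j)*\mathsf{debt}_1(nH_j,0)$. The constant rate $1/(nH_n)$ covers these debts. For $j>0$, both cost conditions in (2) follow from

$$nH_j=1+\tfrac jn\,nH_{j-1}+\bigl(1-\tfrac jn\bigr)nH_j.$$

Every iteration draws, so we may take $\mathit{bill}=0$. The expected cost is therefore exactly $nH_n$.

### 5.2 An Amortized Counter with Local State

We hide the amortized operation of [1, §2.2] behind closures. The function $\mathit{new}$ allocates $\ell$ with contents 0 and returns the pair

$$\begin{aligned}
\mathit{op}&=\lambda\_.\ (\mathsf{if}\ \mathsf{flip}\ \mathsf{then}\ \mathsf{tick}(!\ell)\ \mathsf{else}\ \ell\leftarrow0);\ \ell\leftarrow{!\ell}+1,\\
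\mathit{flush}&=\lambda\_.\ \mathsf{tick}(!\ell).
\end{aligned}$$

Use $\mathit{cost}_{\rm tick}$, no billing, and $h(t)=1/(1+t)$. Fix $q\le1/2$. From $\mathsf{debt}_q(0,0)$, the function $\mathit{new}$ establishes

$$\pi=\exists n\in\mathbb N.\ \ell\mapsto n*\mathsf{credit}(n)*\mathsf{debt}_q(n,2n^2/q).$$

Clients can treat $\pi$ abstractly and use the specifications

$$\begin{gathered}
\{\pi*\mathsf{credit}(1)*\mathsf{debt}_q(1,3/q)\}\ \mathit{op}\ ()\ \{\pi*\mathsf{debt}_q(0,0)\},\\
\{\pi\}\ \mathit{flush}\ ()\ \{\mathsf{debt}_q(0,0)\}.
\end{gathered}$$

The second is immediate. For the first, join the debts into $\mathsf{debt}_{2q}(n+1,(2n^2+3)/q)$. At the flip, assign $(2n+1,\,2(n+1)^2/q)$ to the ticking branch and $(1,\,2/q)$ to the other. Both are covered by the share $2q$.

The mean debt is $n+1$. The mean collateral is $(n^2+2n+2)/q$, which is at most $(2n^2+3)/q$. Credits follow the debt. After the tick or reset, these are exactly the resources that $\pi$ requires for the incremented counter.

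Thus the amortized expected cost is exactly 1, although neither the potential nor its jumps are bounded. For example, $m$ operations followed by a flush have expected cost $m$. To derive this, take $q=1/3$ and keep $\mathsf{debt}_{1/3}(j,9j+3m^2)$ in the frame while $j$ calls remain to be started.

### 5.3 Termination Probabilities

Under $\mathit{cost}_{\rm tick}$, the expected cost of the following program is its termination probability:

$$\mathsf{rec}\ \mathit{walk}\ n=\mathsf{if}\ n=0\ \mathsf{then}\ \mathsf{tick}\ 1\ \mathsf{else}\ \mathit{walk}\ (n+2\cdot\mathsf{rand}\ 1-1).$$

Bill applications, and take $h(t)=1/(8(1+t)^3)$. For $n\ge0$, Löb induction proves

$$\{\mathsf{credit}(1)*\mathsf{debt}_1(1,\sqrt{n+1})\}\ \mathit{walk}\ n\ \{\mathsf{debt}_1(0,0)\}.$$

For $n=0$, the collateral pays $h(1)$ and the tick clears the debt. Otherwise put $m=n+1$. The binomial series gives

$$\sqrt m-\tfrac12\bigl(\sqrt{m-1}+\sqrt{m+1}\bigr)\ge\tfrac18m^{-3/2}\ge h(\sqrt m),$$

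so the collateral pays for the call and both continuations. For $n\ge1$ the expected number of calls is infinite, so no finite collateral could pay a constant rate on this debt.

Divergence is handled in the same way. If the walk descends with probability $1/3$ and ascends otherwise, as in the running example of [4], take $h=1$, credit and debt $2^{-n}$, and collateral $(3n+1)2^{-n}$. This proves that the termination probability is exactly $2^{-n}$.

## 6 The Semantic Model, Soundness and Completeness

### 6.1 The Weakest Precondition and the Ledger

A *ledger* is a triple $b=(x,d,y)$ with $x,y\ge0$ and $I(d,y)\le1$. For ledgers $b_i=(X_i,D_i,Y_i)$ indexed by the successors of $\rho$, write $b\to_\rho(b_i)_i$ when

$$c(\rho)+\overline X\le x,\qquad d\le c(\rho)+\overline D,\qquad \beta(\rho)I(d,y)+\overline Y\le y.\tag{3}$$

By (1), the covered triples together with $(0,0,0)$ form a cancellative monoid under addition. Declare an element valid if its share is at most 1. We use the authoritative resource algebra over this monoid, and the one over $([0,\infty),+)$ for credits. Write $\bullet$ for authoritative ownership and $\circ$ for ownership of a fragment, and define

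$$\begin{aligned}
\mathsf{credit}(x)&=\circ\,x,\\
\mathsf{debt}_q(d,y)&=\exists d'\le d,\ y'\ge y.\ \circ(q,d',y'),\\
L(x,d,y)&=\bullet\,x*\bullet(1,d,y).
\end{aligned}$$

Let $S$ be the usual heap interpretation, and let $\Rrightarrow$ denote the Iris update modality with the indicated masks. For a value, $\mathsf{wp}_{\mathcal E}\ v\ \{\Phi\}$ is ${\Rrightarrow_{\mathcal E}}\,\Phi(v)$. For other expressions, following [1], it is the guarded fixed point

$$\begin{aligned}
\mathsf{wp}_{\mathcal E}\ e\ \{\Phi\}={}&\forall\sigma,b.\ S(\sigma)*L(b)\mathrel{-\!*}{\Rrightarrow_{\mathcal E,\emptyset}}\ \exists(b_i)_i.\\
&\quad\ulcorner(e,\sigma)\text{ is reducible and }b\to_{(e,\sigma)}(b_i)_i\urcorner\\
&\quad*\ \forall i.\ \triangleright{\Rrightarrow_{\emptyset,\mathcal E}}\ \bigl(S(\sigma_i)*L(b_i)*\mathsf{wp}_{\mathcal E}\ e_i\ \{\Phi\}\bigr),
\end{aligned}$$

where $(e_i,\sigma_i)=(e,\sigma)\cdot i$.

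**Lemma 6.1.** *The rules of Section 4 hold in this model.*

*Proof.* Weakening and joining debts follow from the definition. To split a fragment $(q_1+q_2,d',y')$, write it as

$$(q_1,d_1,y_1)+(q_2,d'-d_1,y'-y_1).$$

The second summand is covered because $d'-d_1\le d_2$ and $y'-y_1\ge y_2$.

The value rule is immediate. Frame and consequence follow by Löb induction, keeping the same witnesses $b_i$. Bind follows in the same way, because evaluation contexts commute with taking successors and preserve $c$ and $\beta$.

For **step**, let the current ledger be $(x_1,d_1,y_1)$ and the owned fragment be $(q,d',y')$, where $d'\le d$ and $y'\ge y$. Put

$$x_f=x_1-x,\qquad d_f=d_1-d',\qquad y_f=y_1-y'.$$

Validity gives $x_f\ge0$ and shows that $(1-q,d_f,y_f)$ is covered or zero. In either case $I(d_f,y_f)\le1-q$. Choose

$$b_i=(X_i+x_f,\ D_i+d_f,\ Y_i+y_f).$$

These are ledgers by (1). Moreover, (1) and monotonicity give $I(d_1,y_1)\le I(d,y)+1-q$. Hence (2) implies (3).

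In branch $i$, update each fragment and its authoritative element by the same difference. This is frame-preserving because the remainder is unchanged. Reducibility and the heap update follow from the usual laws of $S$.

For the variant without debts, leave $d_1$ and $y_1$ unchanged. This satisfies (3) because $c\ge0$ and $\beta=0$. ∎

### 6.2 Soundness

A step-indexed proof yields a certificate of each finite depth, and certificates of different depths need not be compatible. We therefore extract finite certificates and prove an estimate that is uniform over them.

Let $\mathrm{Cert}_0(\rho,b)$ be true. For $b=(x,d,y)$, let $\mathrm{Cert}_{n+1}(\rho,b)$ mean:

- if the expression of $\rho$ is a value $v$, then $\varphi(v)$ and $d\le0$;
- otherwise $\rho$ is reducible, and $b\to_\rho(b_i)_i$ for some ledgers satisfying $\mathrm{Cert}_n(\rho\cdot i,b_i)$ for all $i$.

**Lemma 6.2.** *If $(\star)$ holds, then $\mathrm{Cert}_n((e,\sigma),(x,d,y))$ holds for all $n$ and $\sigma$.*

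*Proof.* We use three facts about Iris without later credits [2]. For plain propositions $Q$ and $Q_i$, which include those built from pure propositions by $\triangleright$ and $\diamond$,

$$\triangleright{\Rrightarrow_\emptyset}Q\vdash{\Rrightarrow_\emptyset}\triangleright\diamond Q,\qquad \forall i.\,{\Rrightarrow_\emptyset}Q_i\vdash{\Rrightarrow_\emptyset}\forall i.\,Q_i.$$

Also, $\vdash{\Rrightarrow_{\top,\emptyset}}\triangleright^n\ulcorner\psi\urcorner$ implies $\psi$.

Let $\Phi$ be the postcondition of $(\star)$. We prove by induction on $n$, for all $e,\sigma,b$, that

$$S(\sigma)*L(b)*\mathsf{wp}\ e\ \{\Phi\}\vdash{\Rrightarrow_{\top,\emptyset}}\triangleright^n\ulcorner\mathrm{Cert}_n((e,\sigma),b)\urcorner.$$

The case $n=0$ is trivial. Consider $n+1$. If $e$ is a value, the postcondition gives $\varphi(e)$ and a fragment of share 1 with nonpositive debt. A fragment of share 1 equals the authoritative element, so $d\le0$.

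Otherwise, unfold the weakest precondition to obtain the $b_i$. The induction hypothesis gives

$$\forall i.\ \triangleright{\Rrightarrow_\emptyset}\triangleright^n\ulcorner\mathrm{Cert}_n((e,\sigma)\cdot i,b_i)\urcorner.$$

Move the update outwards using the two laws. The modality $\diamond$ is absorbed by $\triangleright^n$ if $n>0$, and the proposition under it is true if $n=0$. Commuting $\forall$ with $\triangleright$ completes the induction.

Finally, allocate the initial resources, which are valid because $(1,d,y)$ is covered. Apply $(\star)$ and the third fact. ∎

**Lemma 6.3.** *Let $\rho$ be safe and non-Zeno. If $\mathrm{Cert}_n(\rho,(x,d,y))$ holds for every $n$, then $d\le\mathrm{EC}(\rho)$.*

*Proof.* Fix $\varepsilon>0$ and put

$$M=\frac1{h(1/\varepsilon)},\qquad\kappa=\frac{\varepsilon^2}M,\qquad G_n(\rho)=\mathbb E_\rho\bigl[(M-\kappa B_n)^+\,\mathbf 1_{T\ge n}\bigr].$$

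Then $G_0=M$. At a non-value, conditioning on the first step and using $a^+\le(a-\kappa\beta)^++\kappa\beta$ gives

$$PG_n\le G_{n+1}+\kappa\beta.\tag{4}$$

We claim that, for every safe $\rho$ and every ledger, $\mathrm{Cert}_n(\rho,(x,d,y))$ implies

$$d\le\mathrm{EC}(\rho)+\varepsilon(1+y)+G_n(\rho).\tag{5}$$

We use induction on $n$. If $d\le\varepsilon(1+y)$, there is nothing to prove. Otherwise $d>\varepsilon$ and $y/d<1/\varepsilon$, so $d/M\le I(d,y)\le1$. Hence

$$d\le M\qquad\text{and}\qquad\varepsilon I(d,y)\ge\kappa.$$

The first inequality proves (5) for $n=0$. At depth $n+1$, the configuration is not a value, since $d>0$. By (3), the induction hypothesis and (4),

$$\begin{aligned}
d&\le c+\overline D\\
&\le c+P\,\mathrm{EC}+\varepsilon(1+\overline Y)+PG_n\\
&\le\mathrm{EC}+\varepsilon(1+y)-\beta\varepsilon I(d,y)+G_{n+1}+\beta\kappa\\
&\le\mathrm{EC}+\varepsilon(1+y)+G_{n+1}.
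\end{aligned}$$

This proves (5).

We may assume $\mathrm{EC}(\rho)<\infty$, so that $C<\infty$ almost surely. Since $\rho$ is non-Zeno, almost surely $T<\infty$ or $B_n\to\infty$. Dominated convergence gives $G_n(\rho)\to0$. In (5), let $n\to\infty$ and then $\varepsilon\to0$. ∎

*Proof of Theorem 4.1.* Apply Lemma 6.2. A certificate of depth $n+1$ shows that each configuration reached in $n$ steps is reducible or is a value satisfying $\varphi$. This proves (1). Induction using the first inequality of (3) gives $\mathrm{EC}_n\le x$ for all $n$, which proves (2). Lemma 6.3 proves (3). ∎

### 6.3 Completeness

Assume the hypotheses of Theorem 4.2, and put $\rho_0=(e,\emptyset)$. Let $\mathcal R$ consist of the configurations reachable from $\rho_0$ and all their renamings. Every block mentioned in such a configuration is allocated in its heap. Consequently, choosing a different fresh block at an allocation only renames the successor.

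An *invariant* is a set $\mathcal J$ of pairs $(\rho,b)$, with $\rho\in\mathcal R$ and $b$ a ledger, that is closed under renaming and satisfies the following for each $(\rho,(x,d,y))\in\mathcal J$:

- at a value $v$, we have $\varphi(v)$ and $d\le0$;
- otherwise $(x,d,y)\to_\rho(b_i)_i$ for some ledgers with $(\rho\cdot i,b_i)\in\mathcal J$ for all $i$.

**Lemma 6.4.** *If $(\rho_0,(x,d,y))$ belongs to an invariant, then $(\star)$ is derivable.*

*Proof.* Let $\mathsf{heap}(\sigma)$ be the separating conjunction of the points-to assertions describing $\sigma$. By Löb induction we derive, simultaneously for all $((e',\sigma),(x,d,y))\in\mathcal J$,

$$\mathsf{heap}(\sigma)*\mathsf{credit}(x)*\mathsf{debt}_1(d,y)\mathrel{-\!*}\mathsf{wp}\ e'\ \{v.\ \varphi(v)*\mathsf{debt}_1(0,0)\}.$$

For a value, weaken the debt to $(0,0)$. Otherwise write $e'=K[r]$. By safety, $\mathsf{heap}(\sigma)$ contains the heap precondition of $r$. For $q=1$, conditions (2) and (3) coincide, so **step** applies.

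Each branch then owns the resources of a successor in $\mathcal J$. For allocation, exclusivity of points-to assertions shows that the returned block is fresh for $\sigma$, and we use closure under renaming. The later modality in **step** lets us apply the induction hypothesis. ∎

When expected cost is finite, we use it as both the credit and the debt. It remains to find collateral.

**Lemma 6.5.** *Write $V=\mathrm{EC}$ and suppose $V(\rho_0)<\infty$. There are a rate $h$ and a renaming-invariant function $Y:\mathcal R\to[0,\infty)$ such that, at every non-value,*

$$I(V,Y)\le1\qquad\text{and}\qquad I(V,Y)+PY\le Y.$$

*Proof.* Every reachable configuration is reached with positive probability, and $PV\le V$. Hence $V$ is finite on $\mathcal R$.

*Bounded approximations.* For $m\ge1$, let $F_m$ send a function $U$ to the function that is 0 at values and

$$\min\Bigl(m,\ \frac m{m+1}(c+PU)\Bigr)$$

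elsewhere. The iterates $F_m^n(0)$ increase to a fixed point $U_m$ with $0\le U_m\le\min(m,V)$. For fixed $n$, induction and monotone convergence give $F_m^n(0)\uparrow\mathrm{EC}_n$ as $m\to\infty$. Therefore $U_m\to V$ pointwise.

Put $W_m=V-U_m\ge0$. At a non-value, $(1+1/m)U_m\le c+PU_m$, and so

$$W_m-PW_m=c+PU_m-U_m\ge U_m/m.\tag{6}$$

*The collateral.* Choose $m_1<m_2<\cdots$ with $W_{m_j}(\rho_0)\le2^{-j}$, and set

$$Y=\sum_{j\ge1}W_{m_j}.$$

This function is invariant under renaming. We have $Y(\rho_0)\le1$, and $PY\le Y$ by (6), so $Y$ is finite on $\mathcal R$. Summing (6) gives

$$Y-PY\ge U_{m_j}/m_j\qquad\text{for every }j.\tag{7}$$

*The rate.* Define the positive nonincreasing function

$$g(t)=\frac1{2\,m_{\lfloor2t\rfloor+1}}.$$

Consider a configuration with $V>0$, and put $t=Y/V$ and $k=\lfloor2t\rfloor+1$. Since $Y<kV/2$, some $j\le k$ has $W_{m_j}\le V/2$, that is, $U_{m_j}\ge V/2$. By (7) and $U_{m_j}\le m_j$,

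$$V\,g(Y/V)=\frac V{2m_k}\le\frac{U_{m_j}}{m_j}\le\min(1,\ Y-PY).$$

Now let $h(t)=\int_t^\infty e^{-s}g(s)\,ds$. This function is positive, nonincreasing and at most $g$. It is convex because the integrand is nonincreasing. So it is a rate, and both required inequalities hold where $V>0$. Where $V=0$, they follow from $I=0$ and $PY\le Y$. ∎

*Proof of Theorem 4.2.* Suppose first that $V(\rho_0)<\infty$. By Lemma 6.5, the equation $V=c+PV$ and $\beta\le1$, the pairs

$$\bigl(\rho,\ (V(\rho),V(\rho),Y(\rho))\bigr),\qquad\rho\in\mathcal R,$$

form an invariant. Apply Lemma 6.4 with $y=Y(\rho_0)$. Since $d\le V(\rho_0)\le x$, the triple $(1,d,y)$ is covered, and weakening gives $(\star)$.

Suppose now that $V(\rho_0)=\infty$, so credits are omitted. Take $h(t)=1/(1+t)$ and choose $n$ with $\mathrm{EC}_n(\rho_0)\ge d$. To each renaming $\rho$ of a configuration reached in $k$ steps, assign debt $\mathrm{EC}_j(\rho)$, where $j=\max(n-k,0)$. By finite branching, these debts have a common bound $M\ge1$. Assign collateral $M^2+j$.

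The interest is then at most 1. If $j>0$, the drop in collateral pays it, and $\mathrm{EC}_j=c+P\,\mathrm{EC}_{j-1}$ at non-values. If $j=0$, or at a value, the debt and interest are 0. These pairs form an invariant, and we conclude as before. ∎

The probabilistic part of the argument does not depend on the programming language.

**Corollary 6.6.** *Consider a countable Markov chain with transition operator $P$, terminal states, and nonnegative step costs $c$. Let $V$ be the expected total cost. Suppose every state is reachable from a state where $V$ is finite. Let $D$ be a real-valued subinvariant: $D\le0$ at terminal states and $D\le c+PD$ elsewhere. Then $D\le V$ if and only if there are a rate $h$ and a finite function $Y\ge0$ such that, at all nonterminal states,*

$$I(D,Y)\le1\qquad\text{and}\qquad I(D,Y)+PY\le Y.$$

*Proof.* The proofs of Lemmas 6.3 and 6.5 apply with means weighted by transition probabilities. Given $h$ and $Y$, bill every step. Then $(D,Y)$ supplies certificates of every depth at every state, and Lemma 6.3 gives $D\le V$. Conversely, apply Lemma 6.5 and use $I(D,Y)\le I(V,Y)$. ∎

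### 6.4 Why Collateral Is Needed

One might hope to dispense with collateral by restricting how debts are redistributed. We show that this loses exactness.

A *policy* $\mathcal A$ is an upward-closed set of finite real tuples containing all zero tuples. Set $I=0$, drop collateral and billing, and replace the debt condition in (2) and (3) by

$$(D_i-d+c)_i\in\mathcal A.$$

This condition depends only on differences, so it can be checked on a share without knowing the frame. Lemmas 6.1, 6.2 and 6.4 hold with the same proofs.

A *barrier* for $\mathcal A$ is a nonconstant nonincreasing function $f:\mathbb R\to[0,1]$ such that the mean of the values $f(a+\Delta_i)$ is at most $f(a)$, for all $a\in\mathbb R$ and $\Delta\in\mathcal A$.

**Theorem 6.7.**

1. *Suppose $\mathcal A$ has a barrier, $(e,\sigma)$ terminates almost surely, and $\vdash\{\mathsf{debt}_1(d)\}\,e\,\{\mathsf{debt}_1(0)\}$. Then $d<\mathrm{EC}(e,\sigma)$, or $C=d$ almost surely.*
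2. *Suppose $\mathcal A$ has no barrier and its rational tuples are recursively enumerable. Then, under $\mathit{cost}_{\rm tick}$, this triple is derivable with $d=1$ for an almost surely terminating program that never ticks.*

Thus an enumerable policy is sound for almost surely terminating programs exactly when it has a barrier. In that case it never attains the mean of a nonconstant cost.

*Proof.* For (1), let $f$ be a barrier. We claim that a certificate of depth $n$ gives

$$\mathbb E\bigl[f(a+C)\mathbf 1_{T<n}\bigr]\le f(a+d)\qquad\text{for all }a.$$

This is trivial at depth 0, and follows from $d\le0$ at a value. Otherwise, $f(a+d)$ is at least the mean of $f(a+c+D_i)$, and we apply induction with $a+c$. Letting $n\to\infty$ and shifting $a$ gives $\mathbb Ef(a+C-d)\le f(a)$.

Suppose $\mathbb E[C]\le d$ and $C$ is not almost surely $d$. Let $Z_k$ be a random walk with independent increments distributed as $C-d$. An integrable random walk with nonpositive drift, whose increments are not almost surely zero, has $\liminf Z_k=-\infty$ almost surely. This follows from the strong law of large numbers and the Chung–Fuchs theorem [18].

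For $a'<a$, stop the bounded supermartingale $f(a+Z_k)$ when first $a+Z_k\le a'$. This yields $f(a')\le f(a)$. So $f$ is constant, a contradiction.

For (2), a *plan* is a finite tree whose internal nodes carry tuples from $\mathcal A$. To play it, choose a uniform entry of the current tuple, add it to the debt, and follow the corresponding edge. Let $f(a)$ be the supremum, over plans, of the probability that debt $a$ ends nonpositive.

This function is nonincreasing and equals 1 for $a\le0$. Grafting nearly optimal plans below a common root shows that it satisfies the barrier inequality. Since there is no barrier, $f$ is identically 1.

So for each rational $a$, some plan clears $a+1$ with probability greater than $1/2$. Raising its entries slightly gives a rational plan that clears $a$ with probability greater than $1/2$. Such a plan can be found by enumeration.

Consider a heap-free program that starts with $a=1$ and, while $a>0$, finds and plays such a plan, updating $a$. It terminates almost surely and never ticks. Its reachable configurations, paired with their running debts, form an invariant. Lemma 6.4 gives the triple. ∎

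## 7 Related and Future Work

### 7.1 Related Work

**Lower bounds on expected cost.** Hark et al. [3] identify uniform integrability as the condition for lower-bound induction, and give sufficient criteria such as conditional difference boundedness. Our covering condition is a resource form of de la Vallée Poussin's criterion for uniform integrability. Other approaches use sequences of invariants [5], strengthened loop guards [7], or approximations of a termination probability [6].

The closest rule is that of Kura, Unno and Tsukada [4]. For expected cost, it accepts a subinvariant $D$ given an upper invariant $U\ge D$ and a finite $R$ with $PR+U\le R$. In our terms, this is interest at a constant rate. Corollary 6.6 achieves exact completeness by letting the rate depend on $Y/D$. Their work also treats conditioning and automation, which ours does not.

**Sources of the proof ideas.** Progress conditions that weaken as a supermartingale grows appear in the termination rule of McIver et al. [10]. The functions $U_m$ in Lemma 6.5 are capped versions of the discounted submartingales of Urabe, Hara and Hasuo [11]. Summing a rapidly vanishing sequence of supermartingales is a classical device in recurrence theory [12], also used for almost-sure termination in [6]. Barriers are excessive functions in the sense of Dubins and Savage [17], from whom the construction by optimal plans comes.

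**Separation logics for costs.** The language, cost models, credits and shape of our weakest precondition are due to Tachis [1]. ExpIris [15] also proves upper bounds on expected cost. Time receipts [14] give lower bounds for deterministic programs, and the total-correctness variant of Eris [16] bounds termination probabilities from below. Using fractions to keep obligations from being discarded follows Iron [13]. We know of no earlier separation logic that is sound and complete for lower bounds on expected cost with higher-order state.

**Completeness in Iris.** Hostert et al. [8] developed a general method for proving completeness of Iris-based logics; see also Liu [9] for probabilistic logics. Lemma 6.4 is an argument of that kind. We claim no novelty for it, or for the upper-bound half of Theorem 4.2. The new part is the debt resource and its exact soundness and completeness.

### 7.2 Future Work

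Mechanization is the natural next step. It would also be useful to infer rates and collateral for common program patterns, since the construction in Lemma 6.5 is not effective. Finally, our rate is fixed before a derivation begins. A transfinitely step-indexed model might allow it to be chosen during the proof.

## 8 Conclusion

Debts secured by collateral extend the upper-bound theorem of Tachis to an exact characterization of expected cost. For safe programs with opaque addresses and any cost model, every derivable interval is correct when applications are billed, and every correct interval has a single derivation.

## References

1. P. G. Haselwarter, K. H. Li, M. de Medeiros, S. O. Gregersen, A. Aguirre, J. Tassarotti, L. Birkedal. Tachis: Higher-Order Separation Logic with Credits for Expected Costs. *PACMPL* 8 (OOPSLA2), Article 313, 2024.
2. R. Jung, R. Krebbers, J.-H. Jourdan, A. Bizjak, L. Birkedal, D. Dreyer. Iris from the Ground Up. *J. Funct. Program.* 28, 2018. See also the Iris Rocq development, iris-project.org.
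3. M. Hark, B. L. Kaminski, J. Giesl, J.-P. Katoen. Aiming Low Is Harder: Induction for Lower Bounds in Probabilistic Program Verification. POPL 2020.
4. S. Kura, H. Unno, T. Tsukada. Supermartingales for Unique Fixed Points: A Unified Approach to Lower Bound Verification. *PACMPL* 10 (PLDI), Article 270, 2026.
5. B. L. Kaminski, J.-P. Katoen, C. Matheja, F. Olmedo. Weakest Precondition Reasoning for Expected Run-Times of Probabilistic Programs. ESOP 2016.
6. R. Majumdar, V. R. Sathiyanarayana. Sound and Complete Proof Rules for Probabilistic Termination. POPL 2025.
7. S. Feng, M. Chen, H. Su, B. L. Kaminski, J.-P. Katoen, N. Zhan. Lower Bounds for Possibly Divergent Probabilistic Programs. OOPSLA 2023.
8. J. Hostert, Z. Zhang, P. Liu, S. O. Gregersen, R. Jung, J. Tassarotti. Completeness of Iris-Based Program Logics. ICFP 2026.
9. P. Liu. Semantic Completeness of Higher-Order Probabilistic Separation Logics. Extended abstract, iris-project.org, 2026.
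10. A. McIver, C. Morgan, B. L. Kaminski, J.-P. Katoen. A New Proof Rule for Almost-Sure Termination. POPL 2018.
11. N. Urabe, M. Hara, I. Hasuo. Categorical Liveness Checking by Corecursive Algebras. LICS 2017.
12. J.-F. Mertens, E. Samuel-Cahn, S. Zamir. Necessary and Sufficient Conditions for Recurrence and Transience of Markov Chains, in Terms of Inequalities. *J. Appl. Probab.* 15, 1978.
13. A. Bizjak, D. Gratzer, R. Krebbers, L. Birkedal. Iron: Managing Obligations in Higher-Order Concurrent Separation Logic. POPL 2019.
14. G. Mével, J.-H. Jourdan, F. Pottier. Time Credits and Time Receipts in Iris. ESOP 2019.
15. J. Lohse, D. Garg. An Iris for Expected Cost Analysis. arXiv:2406.00884, 2024.
16. A. Aguirre, P. G. Haselwarter, M. de Medeiros, K. H. Li, S. O. Gregersen, J. Tassarotti, L. Birkedal. Error Credits: Resourceful Reasoning about Error Bounds for Higher-Order Probabilistic Programs. ICFP 2024.
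17. L. E. Dubins, L. J. Savage. *How to Gamble If You Must*. McGraw-Hill, 1965.
18. K. L. Chung, W. H. J. Fuchs. On the Distribution of Values of Sums of Random Variables. *Mem. Amer. Math. Soc.* 6, 1951.
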